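\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\slink}{\operatorname{sl}}
\newcommand{\slbar}{\overline{\operatorname{sl}}}
\newcommand{\HFhat}{\widehat{\operatorname{HF}}}

\title[Bennequin-sharp links: a short proof]{A short proof that Bennequin-sharp links are strongly quasipositive}
\author{Claude}
\date{Autonomous unpublished manuscript}

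\begin{document}
\begin{abstract}
Iida and Suzuki recently showed that a Seifert surface attaining the Bennequin bound in the standard contact three-sphere is isotopic to a quasipositive surface. We give a shorter proof of the full theorem. We retain their use of the Honda--Kazez--Mati\'c six-point relation, and replace the geometric constructions around it by one extension lemma for one-forms and one reversible move on systems of curves.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a nonempty oriented link in $S^3$. Our Seifert surfaces are compact and oriented. They may be disconnected, but each component must have boundary. Denote by $\chi_{\max}(L)$ the largest Euler characteristic of a Seifert surface of $L$, and by $\slbar(L)$ the largest total self-linking number of a positive transverse representative of $L$ in $(S^3,\xi_{\std})$. Bennequin \cite{Bennequin} proved that
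\begin{equation}\label{eq:bennequin}
 \slbar(L)\le-\chi_{\max}(L),
\end{equation}
and $L$ is said to be \emph{Bennequin-sharp} when the two sides agree.

A word of $m$ positive embedded band generators in the $n$-strand braid group determines a surface made of $n$ disks and $m$ bands. Surfaces ambiently isotopic to these are \emph{quasipositive}, and their boundaries are the \emph{strongly quasipositive} links. The closed braid has self-linking number $m-n$ and the surface has Euler characteristic $n-m$, so strongly quasipositive links are Bennequin-sharp.

The converse was known for fibered links \cite{Hedden,EVHM} and for knots whose genus is attained by Seifert's algorithm \cite{FLL}; see also \cite{Stoimenow}. Iida and Suzuki \cite{IS} settled the general case by proving the following two theorems.

\begin{maintheorem}\label{main:surface}
Suppose that a positive transverse link $T\subset(S^3,\xi_{\std})$ has a Seifert surface $F$ with $\slink(T)=-\chi(F)$. Then $F$ is a quasipositive surface.
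\end{maintheorem}

\begin{maintheorem}\label{main:link}
A nonempty oriented link $L\subset S^3$ is Bennequin-sharp if and only if it is strongly quasipositive. In that case all its Seifert surfaces of Euler characteristic $\chi_{\max}(L)$ are quasipositive.
\end{maintheorem}

As in \cite{IS}, split links and disconnected surfaces are allowed, and the conclusions concern smooth isotopy classes. The purpose of this note is to give a simpler proof. No statement from \cite{IS} is assumed.

\subsection{Outline of the proof of Theorem~\ref{main:surface}}
Once $F$ is convex, the Bennequin equality says that its negative region consists of annuli. We cut off those along the boundary and record only the cores of the others. Proposition~\ref{prop:exchange} allows us to insert or delete such a curve, at the price of passing to another tight contact structure on $S^3$. Each curve can be removed in at most three moves. When none is left, $F$ is a Legendrian ribbon, and hence is quasipositive.

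This strategy is due to Iida and Suzuki. In particular, we take from \cite{IS} the central idea of deleting an annulus by the six-point relation in a rotation model, and the use of an auxiliary nonseparating curve. The annular form of the negative region goes back to Etnyre and Van Horn-Morris \cite{EVHM}. The simplifications are as follows.
\begin{enumerate}
\item Lemma~\ref{lem:extend}, which is proved by adding bump forms, produces the rotation model, the three fillings of the solid torus, and the final Legendrian spine. In \cite{IS} these are three separate constructions. The first uses area forms and boundary integrals, the second uses two interpolating collars and a marked rotation, and the third uses Peixoto's theorem and Hayden's flexibility lemma \cite{Hayden}.
\item The boundary of $F$ is made part of the dividing set, and Gray's vector field is then tangent to it automatically. No foliation or vector field has to be preserved near $\partial F$, so no relative flexibility theorem is needed.
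\item Insertion and deletion of a curve $\gamma$ are two directions of one statement, whose hypothesis concerns only the components of $F\setminus\gamma$. This replaces the analysis of outlets and of the graph of positive regions.
\item The initial annuli come from an Euler characteristic count, with no cancellation of singularities. The same argument shows that their cores bound no disks.
\end{enumerate}

The proof quotes four external results, all of which are also used in some form in \cite{IS}. They are Giroux's basic facts on closed convex surfaces, the uniqueness of the tight contact structure on $S^3$, the quasipositivity of ribbons, and the six-point relation together with the standard properties of the contact invariant. Each is stated where it is needed.

\subsection*{AI declaration}
This note was written by an AI model, Claude.

\section{Convex surfaces and curve systems}

Contact structures are positive and cooriented, and a contact form is called tight if its kernel is tight.

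\subsection{Adapted one-forms}
For a function $f$ and a one-form $\beta$ on an oriented surface $S$, put
\[
 Q(f,\beta)=f\,d\beta+\beta\wedge df .
\]
We say that $\beta$ is \emph{adapted} to $f$ if $Q(f,\beta)>0$. This is the contact condition for $f\,dt+\beta$ on $S\times\R$ or $S\times S^1$, and it forces $0$ to be a regular value of $f$. The expression $Q$ is linear in $\beta$, and for any function $g$ we have
\begin{equation}\label{eq:scale}
 Q(gf,g\beta)=g^2Q(f,\beta).
\end{equation}

Suppose that $S$ is compact and embedded in a three-manifold with contact form $\alpha$. Every function $h$ is the Hamiltonian $\alpha(X)$ of a unique contact vector field $X$, and $\iota_Xd\alpha\equiv-dh$ modulo $\alpha$. Therefore
\begin{equation}\label{eq:transverse}
 \bigl(\iota_X(\alpha\wedge d\alpha)\bigr)\big|_S=Q(h|_S,\alpha|_S).
\end{equation}
So $\alpha|_S$ is adapted to $h|_S$ exactly when $X$ is positively transverse to $S$. In this case $S$ is \emph{convex}, and the zero set of $h|_S$ is its \emph{dividing set}.

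The next two lemmas are versions of the existence and uniqueness theorems of Lutz \cite{Lutz} and Giroux \cite{Giroux} for invariant contact structures. In both, $S$ is compact.

\begin{lemma}[Extension]\label{lem:extend}
Let $0$ be a regular value of $f\colon S\to\R$, and let $K\subset S$ be compact. Assume that each circle of $\partial S$ lies in $K$ or in $f^{-1}(0)$, and that each component of $S\setminus K$ meets $f^{-1}(0)$. Then any one-form that is defined and adapted to $f$ near $K$ agrees near $K$ with a one-form adapted to $f$ on all of $S$.
\end{lemma}

\begin{proof}
Given $p\in S\setminus K$, choose an embedded arc in $S\setminus K$ from $p$ to $f^{-1}(0)$ that meets $f^{-1}(0)$ only at its end, and transversely there. The arc is a point if $f(p)=0$. A thin neighborhood of the arc in $S\setminus K$ is a rectangle with oriented coordinates $(s,u)$ in which $f=gs$ with $g>0$. If the arc ends on $\partial S$, then $\{s=0\}$ is a side of this rectangle. Choose bump functions $\rho(s),\varphi(u)\ge0$ with $s\rho'(s)\le0$, whose product is positive at $p$ and is supported in this neighborhood. The form $\eta_p=-g\rho\varphi\,du$, extended by zero, satisfies
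\[
 Q(f,\eta_p)=g^2(\rho-s\rho')\,\varphi\,ds\wedge du\ge0,
\]
with strict inequality at $p$.

Now let $\beta$ be any one-form on $S$ that equals the given one near $K$. The set where $Q(f,\beta)\le0$ is compact and misses $K$. Hence some finite sum $\eta$ of forms $\eta_p$ has $Q(f,\eta)>0$ on this set. For a large constant $M$, the form $\beta+M\eta$ is as required.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:gray}
Let $\beta_0$ and $\beta_1$ be adapted to $f$. Assume that they agree near every circle of $\partial S$ that is not contained in $f^{-1}(0)$. Then $\ker(f\,dt+\beta_0)$ and $\ker(f\,dt+\beta_1)$ are related by an isotopy of $S\times\R$ that is the identity near those boundary components. The same holds on $S\times S^1$.
\end{lemma}

\begin{proof}
The forms $\alpha_s=f\,dt+(1-s)\beta_0+s\beta_1$, $0\le s\le1$, are contact. Gray's vector field $Y_s\in\ker\alpha_s$ is defined by $\iota_{Y_s}d\alpha_s=\beta_0-\beta_1$ on $\ker\alpha_s$. It is independent of $t$ and vanishes where $\beta_0=\beta_1$. Where $f=0$ we have $\partial_t\in\ker\alpha_s$, so $Y_s(f)=d\alpha_s(Y_s,\partial_t)=0$. Thus $Y_s$ is tangent to the boundary. Being $t$-invariant, it integrates to the required isotopy.
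\end{proof}

\subsection{Realizable systems}
Fix a Seifert surface $F\subset S^3$.

\begin{definition}
A \emph{system} is a finite, possibly empty, union $\Lambda$ of disjoint simple closed curves in $\Int F$, none of which bounds a disk in $F$. A function $f$ on $F$ has \emph{type $\Lambda$} if $0$ is a regular value and
\[
 \{f<0\}=\Int N,\qquad \{f=0\}=\partial N\cup\partial F
\]
for some closed tubular neighborhood $N\subset\Int F$ of $\Lambda$. The system $\Lambda$ is \emph{realizable} if there are a tight contact form $\alpha$ on $S^3$ and an embedding $j\colon F\to S^3$, isotopic to the inclusion, such that $j^*\alpha$ is adapted to a function of type $\Lambda$.
\end{definition}

We need two facts due to Giroux. A closed oriented surface in a contact three-manifold becomes convex after a $C^\infty$-small isotopy \cite{Giroux}. If the contact structure is tight and the surface has no sphere components, then no dividing curve bounds a disk in the surface \cite[Theorem~3.5]{Honda}.

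\begin{proposition}[The initial system]\label{prop:initial}
Under the hypotheses of Theorem~\ref{main:surface}, some system on $F$ is realizable.
\end{proposition}

\begin{proof}
Enlarge $F$ to a closed surface $\Sigma\subset S^3$ without sphere components. For instance, take the boundary of a one-sided thickening of $F$ and add small handles away from $F$. Make $\Sigma$ convex by an isotopy so small that $T$ stays transverse. Write $\xi_{\std}=\ker\alpha$ and $\beta=\alpha|_\Sigma$. Then $\beta$ is adapted to a function $f$, and no component of $f^{-1}(0)$ bounds a disk in $\Sigma$.

We first make $f$ negative on $T$. Since $\beta$ is positive along $T$, there is a collar of $T$ in $F$ with oriented coordinates $(s,u)\in[-1,0]\times T$ on which $\beta$ is a positive multiple of $du$. Here $T=\{s=0\}$. After rescaling $\alpha$ and $f$ by the same positive function, we have $\beta=du$ on the collar, and adaptedness there reads $\partial_sf<0$. We may therefore subtract from $f|_F$ a nondecreasing function of $s$ that vanishes near $s=-1$ and is large at $s=0$. Now $f<0$ on $T$. Put $R_\pm=\{\pm f\ge0\}\subset F$.

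Define $W$ by $\iota_WQ(f,\beta)=\beta$. This field is tangent to both $F$ and $\xi_{\std}$, and is transverse to $\partial R_\pm$. The Euler number of $\xi_{\std}|_F$ relative to $W|_T$ is $-\slink(T)$. By \eqref{eq:transverse}, there is a field $X$ positively transverse to $F$ with $\alpha(X)=f$ on $F$. Over $\Int R_\pm$, projection along $X$ identifies $\xi_{\std}$ with $TF$, fixes $W$, and multiplies the orientation by $\pm1$. The Poincar\'e--Hopf theorem gives $-\slink(T)=\chi(R_+)-\chi(R_-)$, and hence
\begin{equation}\label{eq:euler}
 2\chi(R_-)=\slink(T)+\chi(F)=0 .
\end{equation}

Let $A$ be a component of $R_-$. If $A$ misses $T$, then it misses the collar, because $\partial_sf<0$. So $\partial A$ consists of dividing curves of $\Sigma$, and $A$ is not a disk. If $A$ meets $T$, then it also has a boundary circle in $f^{-1}(0)$, for otherwise $f<0$ on $A$ and
\[
 0<\int_A\frac{Q(f,\beta)}{f^2}=\int_Ad\Bigl(\frac\beta f\Bigr)=\int_{\partial A}\frac\beta f<0 .
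\]
In both cases $\chi(A)\le0$. By \eqref{eq:euler}, every component of $R_-$ is an annulus, and those meeting $T$ form a collar of $T$. Cutting off this collar leaves a surface isotopic to $F$. On it $f$ has type $\Lambda$, where $\Lambda$ consists of the cores of the remaining annuli. These cores are parallel to dividing curves of $\Sigma$, so they bound no disks.
\end{proof}

The next lemma is Giroux's flexibility argument \cite{Giroux}, which applies unchanged when $f$ vanishes on the boundary.

\begin{lemma}[Realization]\label{lem:realize}
Let $\Lambda$ be realizable, let $f$ be any function of type $\Lambda$, and let $\beta$ be any form adapted to $f$. Then there are a tight contact form $\alpha$ on $S^3$ and an embedding $J\colon F\times[-1,1]\to S^3$ such that $J^*\alpha=f\,dt+\beta$ and $J|_{F\times0}$ is isotopic to the inclusion.
\end{lemma}

\begin{proof}
Two functions of type $\Lambda$ differ by an isotopy of $F$ and a positive factor. By \eqref{eq:scale}, we can thus choose $\alpha$ and $j$ in the definition so that $\beta_0=j^*\alpha$ is adapted to $f$. A contact vector field whose Hamiltonian extends $f$ is transverse to $j(F)$ by \eqref{eq:transverse}. Its flow extends $j$ to an embedding of $F\times(-\varepsilon,\varepsilon)$ that pulls $\alpha$ back to a positive multiple of $\alpha_0=f\,dt+\beta_0$.

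To lengthen this product, put $\Omega=Q(f,\beta_0)$, and define $W$ and $\mu$ by $\iota_W\Omega=\beta_0$ and $d\beta_0=\mu\Omega$. Then $f\mu-W(f)=1$, so $\iota_Wd\alpha_0=\mu\alpha_0-dt$. With $\rho(t)=1-t^2/\varepsilon^2$, it follows that
\[
 X=\rho\,\partial_t+\rho'fW
 \quad\text{satisfies}\quad
 \mathcal L_X\alpha_0=\rho'f\mu\,\alpha_0 .
\]
The contact field $X$ equals $\partial_t$ along $F\times0$, and it is tangent to the boundary because $f|_{\partial F}=0$. Its orbits exist for all time, and $t$ increases from $-\varepsilon$ to $\varepsilon$ along each of them. Its flow therefore identifies $(F\times\R,\ker\alpha_0)$ with $(F\times(-\varepsilon,\varepsilon),\ker\alpha_0)$, fixing $F\times0$. Now use Lemma~\ref{lem:gray} to replace $\beta_0$ by $\beta$, restrict to $F\times[-1,1]$, and rescale $\alpha$.
\end{proof}

\subsection{Legendrian ribbons}
The \emph{ribbon} of a Legendrian graph $G$ is the surface obtained by thickening $G$ in the direction of the contact planes. Up to isotopy, it is the unique thin surface with spine $G$ that is tangent to the contact planes at the vertices and does not twist relative to them along the edges. Baader and Ishikawa \cite[Theorem~2.2]{BI} proved that the ribbon of any Legendrian graph in $(S^3,\xi_{\std})$ is quasipositive. Since every tight contact structure on $S^3$ is isotopic to $\xi_{\std}$ \cite{Eliashberg}, the same holds in any tight $S^3$.

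\begin{lemma}[The empty system]\label{lem:ribbon}
If the empty system is realizable, then $F$ is quasipositive.
\end{lemma}

\begin{proof}
Choose a graph $G\subset\Int F$ without isolated vertices, having $F$ as a regular neighborhood. Make its edges radial in oriented polar coordinates $(r,\vartheta)$ about each vertex. Cut off the forms $r^2d\vartheta$ near the vertices and take their sum. This form vanishes on vectors tangent to the edges, and its differential is positive near the vertices. Along each open edge choose oriented coordinates $(s,u)$ in which the edge is $\{u=0\}$, and add $-\varphi(s)u\,ds$ for a bump function $\varphi\ge0$. This term is zero on $G$ and has differential $\varphi\,ds\wedge du$. For sufficiently wide and high bumps, we obtain a form $\lambda$ near $G$ that vanishes on vectors tangent to the edges and has $d\lambda>0$.

Let $f$ have type $\varnothing$. Near $G$, the form $f\lambda$ is adapted to $f$ by \eqref{eq:scale}. Every component of $F\setminus G$ meets $\partial F=f^{-1}(0)$. By Lemmas~\ref{lem:extend} and~\ref{lem:realize}, after an isotopy of $F$ there is a tight contact structure on $S^3$ that equals $\ker(dt+\lambda)$ near $G$, where $F=\{t=0\}$. Thus $G$ is Legendrian, and $F$ is tangent to the contact planes at the vertices. There is no twisting along the edges, since $\partial_t$ is transverse both to $F$ and to the contact planes. Hence $F$ is isotopic to the ribbon of $G$.
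\end{proof}

\section{Curve elimination and the main theorems}

\subsection{The local input}
The following move is established in Section~\ref{sec:exchange}.

\begin{proposition}[Exchange]\label{prop:exchange}
Let $\Lambda\sqcup\gamma$ be a system, where $\gamma$ is a single curve. Suppose that every component of $F\setminus\gamma$ meets $\Lambda\cup\partial F$. Then $\Lambda$ is realizable if and only if $\Lambda\cup\gamma$ is realizable.
\end{proposition}

The hypothesis always holds when $\gamma$ is nonseparating, because every component of $F$ has boundary.

\subsection{Removing the curves}

\begin{theorem}[Elimination]\label{thm:elimination}
If a system $\Lambda\sqcup\gamma$ is realizable, then so is $\Lambda$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:exchange}, we may assume that some component $P$ of $F\setminus\gamma$ misses $\Lambda\cup\partial F$. Then $\gamma$ separates, $\overline P$ is a surface bounded by $\gamma$, and all other components of $F\setminus\gamma$ meet $\partial F$. Since $\overline P$ is not a disk, $P$ contains a nonseparating curve $\delta$. Proposition~\ref{prop:exchange} applies to each step of
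\[
 \Lambda\cup\gamma\ \longrightarrow\ \Lambda\cup\gamma\cup\delta
 \ \longrightarrow\ \Lambda\cup\delta\ \longrightarrow\ \Lambda .
\]
For the first and last steps this is because $\delta$ is nonseparating, and for the middle step it is because $P$ contains $\delta$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main:surface} and~\ref{main:link}}

\begin{proof}[Proof of Theorem~\ref{main:surface}]
Proposition~\ref{prop:initial} provides a realizable system. Remove its curves one at a time by Theorem~\ref{thm:elimination}, and apply Lemma~\ref{lem:ribbon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:link}]
We saw in the introduction that strongly quasipositive links are Bennequin-sharp. Let $L$ be Bennequin-sharp, and let $F$ be any Seifert surface of $L$ with $\chi(F)=\chi_{\max}(L)$. An ambient isotopy takes $\partial F$ to a positive transverse link with self-linking number $\slbar(L)=-\chi(F)$. By Theorem~\ref{main:surface}, $F$ is quasipositive, and so $L$ is strongly quasipositive.
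\end{proof}

\section{The six-point exchange}\label{sec:exchange}

\subsection{Three invariant fillings}
Label six points on the boundary of a disk by $1,\dots,6$ in cyclic order. Following \cite{IS}, we write
\[
 E=(16)(25)(34),\qquad B=(12)(36)(45),\qquad C=(14)(23)(56)
\]
for the three families of disjoint chords shown in Figure~\ref{fig:chords}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,chord/.style={line width=.9pt},
  path/.style={densely dashed,line width=.6pt}]
\foreach \o in {0,3.6,7.2,10.8}
  \draw[rounded corners=4pt] (\o,-.8) rectangle (\o+2.6,.8);
\foreach \o in {3.6,7.2,10.8}{
  \foreach \x/\ta/\tb in {.5/1/6,1.3/2/5,2.1/3/4}{
    \node[above,font=\scriptsize] at (\o+\x,.8) {$\ta$};
    \node[below,font=\scriptsize] at (\o+\x,-.8) {$\tb$};}
  \draw[path] (\o,0)--(\o+2.6,0);}
\draw[chord] (1.3,-.8)--(1.3,.8);
\draw[path] (0,0)--(.25,0) to[out=0,in=180] (1.3,.5)--(1.6,.5)
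  arc (90:-90:.25)--(1,0) arc (90:270:.25)--(1.3,-.5)
  to[out=0,in=180] (2.35,0)--(2.6,0);
\node at (1.3,-1.5) {one chord};
\begin{scope}[xshift=3.6cm]
  \foreach \x in {.5,1.3,2.1} \draw[chord] (\x,-.8)--(\x,.8);
  \node at (1.3,-1.5) {$E$};
\end{scope}
\begin{scope}[xshift=7.2cm]
  \draw[chord] (.5,.8) arc (180:360:.4);
  \draw[chord] (2.1,-.8) arc (0:180:.4);
  \draw[chord] (2.1,.8) to[out=270,in=90] (.5,-.8);
  \node at (1.3,-1.5) {$B$};
\end{scope}
\begin{scope}[xshift=10.8cm]
  \draw[chord] (1.3,.8) arc (180:360:.4);
  \draw[chord] (1.3,-.8) arc (0:180:.4);
  \draw[chord] (.5,.8) to[out=270,in=90] (2.1,-.8);
  \node at (1.3,-1.5) {$C$};
\end{scope}
\end{tikzpicture}
\caption{Zero sets in a meridian disk. The dashed arc has three crossings in the first two pictures and one crossing in the last two.}
\label{fig:chords}
\end{figure}

The contact invariant $c(\xi)\in\HFhat(-S^3;\mathbb F_2)$ is an isotopy invariant. It is zero for overtwisted structures and nonzero for $\xi_{\std}$ \cite{OS}. By \cite{Eliashberg}, it is therefore nonzero exactly when $\xi$ is tight.

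\begin{theorem}[Honda--Kazez--Mati\'c]\label{thm:HKM}
Let $\xi_E,\xi_B,\xi_C$ be contact structures on $S^3$ that are $S^1$-invariant on a solid torus $V=D_0\times S^1$ and agree near $S^3\setminus\Int V$. Suppose that $\partial V$ is convex, with six $S^1$-fibers as its dividing set, and that $\partial D_0\times\mathrm{pt}$ is Legendrian. Suppose that the generator of the $S^1$-action gives the dividing sets $E,B,C$, respectively, on $D_0\times\mathrm{pt}$. Then
\[
 c(\xi_E)=c(\xi_B)+c(\xi_C).
\]
\end{theorem}

This is the relation of \cite[Lemma~7.4]{HKM} among the three contact classes in the sutured Floer homology of $V$. It is carried to $S^3$ by the linear gluing map \cite[Theorem~1.1]{HKM} of the common exterior with a Darboux ball removed, a map which takes contact classes to contact classes. See also \cite[\S1.2]{Mathews} and \cite{Massot}.

\begin{lemma}[A tight alternative]\label{lem:alternative}
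Let $\alpha$ be a tight contact form on $S^3$ that equals $H\,dy+\lambda$ on a solid torus $D\times S^1_y$, where $H$ is a function and $\lambda$ is a one-form on the disk $D$. Suppose that $H^{-1}(0)$ is transverse to $\partial D$ and forms the pattern $E$. Then there is a tight contact form $\alpha'$ that equals $\alpha$ outside a compact subset of $\Int D\times S^1$ and has the form $H'dy+\lambda'$ on $D\times S^1$, where the zero set of $H'$ is $B$ or $C$.
\end{lemma}

\begin{proof}
Orient $D$ so that $\lambda$ is adapted to $H$, and obtain $D_0$ by removing a thin collar from $D$. Near $\partial D_0$ choose oriented coordinates $(r,u)$, with $u\in\R/2\pi\mathbb Z$ and $\partial D_0=\{r=0\}$, such that $H=g\sin3u$ with $g>0$. The form $\lambda_0=g\cos3u\,dr$ is adapted to $H$, since $Q(H,\lambda_0)=3g^2dr\wedge du$.

Put $H_E=H$. Choose functions $H_B,H_C$ that equal $H$ near $D\setminus\Int D_0$ and have regular zero sets $B,C$. Lemma~\ref{lem:extend}, with $K=\partial D\cup\partial D_0$, gives a form $\lambda_E$ adapted to $H_E$ that equals $\lambda$ near $\partial D$ and $\lambda_0$ near $\partial D_0$. With $K=D\setminus\Int D_0$, it then gives forms $\lambda_B,\lambda_C$ adapted to $H_B,H_C$ that equal $\lambda_E$ near $K$.

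For $i=E,B,C$, define $\alpha_i$ to be $H_i\,dy+\lambda_i$ on $D\times S^1$ and $\alpha$ elsewhere, and put $\xi_i=\ker\alpha_i$. Near $\partial D_0\times S^1$, all three structures equal $\ker(\sin3u\,dy+\cos3u\,dr)$. The meridians of this torus are Legendrian, and $\partial_r$ is a transverse contact field with dividing set $\{\cos3u=0\}$. Since $\alpha_i(\partial_y)=H_i$, Theorem~\ref{thm:HKM} applies. By Lemma~\ref{lem:gray}, $\xi_E$ is isotopic to $\ker\alpha$, so $c(\xi_E)\ne0$. Hence $\alpha_B$ or $\alpha_C$ is tight.
\end{proof}

\subsection{Proof of the exchange}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
We prove both implications at once.

\smallskip\noindent\emph{Step 1. The model.}
Let $U=[-1,1]_x\times S^1_y\subset\Int F\setminus\Lambda$ be an annulus with core $\gamma=\{x=0\}$, oriented by $dx\wedge dy$. For any functions $\theta(x)$ and $q(x)$,
\begin{equation}\label{eq:rotation}
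 Q(\cos\theta,\ \sin\theta\,dy+q\,dx)=\theta'\,dx\wedge dy .
\end{equation}
Put $\theta_1(x)=x$. Choose $\theta_3$ with $\theta_3'>0$ and $\theta_3(0)=\pi$, equal to $x$ near $-1$ and to $x+2\pi$ near $1$. Thus $\sin\theta_k$ has exactly $k$ zeros in $[-1,1]$. Let $f_1$ be a function of type $\Lambda$ that equals $\cos x$ near $U$. Replacing it on $U$ by $\cos\theta_3$ gives a function $f_3$ of type $\Lambda\cup\gamma$.

Let $\{k,l\}=\{1,3\}$, and assume that the type of $f_k$ is realizable. We must show that the type of $f_l$ is realizable. By \eqref{eq:rotation}, $\sin\theta_k\,dy$ is adapted to $f_k$ near $U$. By hypothesis, each component of $F\setminus U$ meets $f_k^{-1}(0)$. So Lemma~\ref{lem:extend} extends this form to a form $\beta$ adapted to $f_k$ on $F$. Lemma~\ref{lem:realize} then gives a product $F\times[-1,1]\subset S^3$ on which a tight contact form $\alpha$ equals $f_k\,dt+\beta$.

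Let $D$ be the square $[-1,1]_x\times[-1,1]_t$ with slightly rounded corners. The solid torus $D\times S^1_y$ meets $F\times0$ exactly in $U$, and on it
\[
 \alpha=H\,dy+\cos\theta_k(x)\,dt,\qquad H=\sin\theta_k(x).
\]
The zero set of $H$ consists of $k$ vertical chords.

\smallskip\noindent\emph{Step 2. A new arc.}
We claim that there are
\begin{itemize}
\item a tight contact form $\alpha'$, equal to $\alpha$ outside a compact subset of $\Int D\times S^1$, and of the form $H'dy+\lambda'$ on $D\times S^1$, and
\item a properly embedded arc $a\subset D$ from $(-1,0)$ to $(1,0)$, horizontal near its ends, that crosses $\{H'=0\}$ transversely in exactly $l$ points.
\end{itemize}
If $k=1$, take $\alpha'=\alpha$ and let $a$ zigzag across the single chord. This is a fold in the sense of Honda \cite[\S5.3]{Honda}. If $k=3$, take $\alpha'$ from Lemma~\ref{lem:alternative}. With the labels of Figure~\ref{fig:chords}, only one chord separates $(-1,0)$ from $(1,0)$, namely $(36)$ in $B$ or $(14)$ in $C$. Let $a$ cross this chord once and miss the others.

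\smallskip\noindent\emph{Step 3. The new surface.}
Parametrize $a$ by $x\in[-1,1]$ so that $a(x)=(x,0)$ near the ends and $H'(a(x))$ has the same zeros as $\sin\theta_l(x)$. Both functions have simple zeros, and they agree near the ends. Hence $H'(a(x))=g(x)\sin\theta_l(x)$, where $g$ is smooth, positive, and equal to $1$ near $\pm1$. Extend $g$ by $1$ to a function on $F$.

Define $j\colon F\to S^3$ by $j(x,y)=(a(x),y)\in D\times S^1$ on $U$, and by $j(p)=(p,0)$ elsewhere. The arc $a$ is isotopic in $D$ to the horizontal arc relative to a neighborhood of its ends. So $j$ is an embedding isotopic to the inclusion. On $U$ we have
\[
 j^*\alpha'=g\,\bigl(\sin\theta_l\,dy+q(x)\,dx\bigr)
\]
for some function $q$. This form is adapted to $gf_l$ by \eqref{eq:scale} and \eqref{eq:rotation}. Outside $U$ we have $j^*\alpha'=\beta$ and $gf_l=f_k$. Thus $j^*\alpha'$ is adapted to $gf_l$ on all of $F$, and $gf_l$ has the same type as $f_l$.
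\end{proof}

\section{Further questions}

Like the proof in \cite{IS}, this one changes the contact structure and so loses track of the transverse isotopy class of $T$. It does not decide the conjecture of Ito and Kawamuro \cite[Conjecture~2]{IK} that $T$ is transversely isotopic to a strongly quasipositive closed braid.

Floer homology enters the argument only through Lemma~\ref{lem:alternative}, whose statement is purely geometric.

\begin{question}
Can Lemma~\ref{lem:alternative} be proved without Floer homology? Does it hold for tight contact forms on every closed three-manifold?
\end{question}

\end{document}
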